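\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m},k}}
\newcommand{\hP}{\widehat{\mathbb{P}}^1_V}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\pdag}[1]{{}^{\dag}#1}
\newcommand{\spp}{\operatorname{sp}_{+}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Mel}{Mel}
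\DeclareMathOperator{\LA}{LA}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{$p$-adic Hypergeometric Equations and the Mellin Transform.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Miyatani's theorem that a hypergeometric arithmetic $\sD$-module with suitable rational parameters is a convolution of modules of rank one, and is an overconvergent $F$-isocrystal whose traces are hypergeometric sums.
The convolution is computed in one step by a Mellin transform with values in locally analytic functions.
Overconvergence is read off from the hypergeometric series.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

By a theorem of Katz \cite[5.3.1]{Katz}, an irreducible hypergeometric $\sD$-module over $\mathbb{C}$ is a multiplicative convolution of modules of rank one.
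The corresponding convolution of Kummer and Artin--Schreier sheaves over a finite field is his $\ell$-adic hypergeometric sheaf.
Miyatani \cite{Mi1} showed that, in Berthelot's theory of arithmetic $\sD$-modules, a single object carries both the differential equation and the Frobenius traces.
This article gives a simpler proof of his theorem.

Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $V$ and with finite residue field $k$ of characteristic $p$ and cardinality $q$.
Let $\pi\in K$ satisfy $\pi^{q-1}=(-p)^{(q-1)/(p-1)}$.
For sequences $\balpha=(\alpha_1,\dots,\alpha_m)$ and $\bbeta=(\beta_1,\dots,\beta_n)$ in $\frac1{q-1}\bZ$, put
\begin{align*}
\Hyp_\pi(\balpha;\bbeta)&=\prod_{i=1}^m(x\partial-\alpha_i)-(-1)^{m+np}\pi^{m-n}x\prod_{j=1}^n(x\partial-\beta_j),\\
\sH_\pi(\balpha;\bbeta)&=\sD^\dag_{\hP,\bQ}(\pdag{\{0,\infty\}})\big/\sD^\dag_{\hP,\bQ}(\pdag{\{0,\infty\}})\Hyp_\pi(\balpha;\bbeta).
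\end{align*}
These data define characters $\psi$ of $k$ and $\chi_i,\rho_j$ of $k^\times$.
If $\tilde\xi$ is the Teichm\"uller lift of $\xi$, then $\psi(\xi)$ is the value at $\tilde\xi$ of Dwork's series $\exp(\pi(z-z^q))$, while $\chi_i(\xi)=\tilde\xi^{(q-1)\alpha_i}$ and $\rho_j(\xi)=\tilde\xi^{(q-1)\beta_j}$.
On a finite extension of $k$, the same letters denote their composites with the trace or the norm.

\begin{mainthm}[Miyatani]
Assume that no $\alpha_i-\beta_j$ is an integer.
Put $X=\Gm$ if $m\ne n$, and $X=\Gm\setminus\{1\}$ if $m=n$.

\textup{(i)} The restriction of $\sH_\pi(\balpha;\bbeta)$ to $X$ has a structure of an overconvergent $F$-isocrystal of rank $\max\{m,n\}$.

\textup{(ii)} If $\ast$ is either of the multiplicative convolutions $\ast_+$ and $\ast_!$, then
\[
\sH_\pi(\balpha;\bbeta)\cong\sH_\pi(\alpha_1;\emptyset)\ast\dots\ast\sH_\pi(\alpha_m;\emptyset)\ast\sH_\pi(\emptyset;\beta_1)\ast\dots\ast\sH_\pi(\emptyset;\beta_n).
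\]

\textup{(iii)} At a closed point $a$ of $X$ with residue field $k'$, the $F$-isocrystal in \textup{(i)} has the same Frobenius trace as Katz's sheaf $\sH^\ell_{\psi,!}(\boldsymbol{\chi};\boldsymbol{\rho})$, namely \textup{(}see \cite[(8.2.7), 8.4.2]{Katz}\textup{)}
\begin{equation}\label{eq:sum}
(-1)^{m+n-1}\sum_{\substack{x_i,y_j\in k'^{\times}\\ x_1\cdots x_m=a\,y_1\cdots y_n}}
\psi\Big(\sum_ix_i-\sum_jy_j\Big)\prod_i\chi_i(x_i)\prod_j\rho_j^{-1}(y_j).
\end{equation}
\end{mainthm}

In \cite{Mi1}, (ii) is proved by induction on $m+n$, using an extension to $\mathbb{A}^1$ and Huyghe's description of the $p$-adic Fourier transform.
The passage from $\ast_+$ to $\ast_!$ requires a second theorem of Huyghe and the local theory of Crew and Abe--Marmora.
For (i), the rank is obtained from that of the $\ell$-adic sheaf, and theorems of Caro and Ogus then give the overconvergence.

The proof below uses none of these results.
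From the theory of arithmetic $\sD$-modules it needs only the general formalism behind the statement, and the trace formula.
Its one further input is Amice's theorem on Mahler expansions.
\vspace{10pt}

The argument runs as follows.

The convolution $\ast_+$ of all the factors is a Koszul complex on the overconvergent Laurent series in $m+n$ variables $t_i$.
On power series, the rule $\Gamma(s+\nu)=s(s+1)\cdots(s+\nu-1)\Gamma(s)$ suggests a Mellin transform.
By Amice's theorem, this transform turns the complex into the Koszul complex of the diagonal $\bZ_p\subset\bZ_p^{m+n}$ on locally analytic functions.
The relation $t_1\cdots t_m=x\,t_{m+1}\cdots t_{m+n}$ becomes the hypergeometric operator.
This accounts for the monomials in a certain cone, and the other monomials contribute nothing because $\alpha_i-\beta_j\notin\bZ$.
We obtain (ii) for $\ast_+$, and transposing the operator gives it for $\ast_!$.

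The overconvergence in (i) follows from Cramer's rule and the convergence of the hypergeometric series on the open unit disc.
The Frobenius structure is the one carried by $\ast_!$, so (iii) is the trace formula.
\vspace{10pt}

Several of these ideas have earlier sources.
The comparison of a twisted de Rham complex on a torus with its subcomplex on a cone belongs to the theory of GKZ systems; see Adolphson--Sperber \cite{AS}.
The $p$-adic complex on the cone was studied by Fu--Li--Wan--Zhang \cite{FLWZ}, who also present the top cohomology of a subcomplex by the GKZ operators, and whose proof of overconvergence is modelled on \cite{Mi1}.
Closest to us is the work of Liu--Zhang \cite{LZ}, who prove the $p$-adic comparison for GKZ systems by removing the inequalities of the cone one at a time.
Proposition \ref{prop:cone} is this argument in our setting, where it reduces to one formula.
The algebraic Mellin transform of $\sD$-modules on tori was developed by Loeser--Sabbah \cite{LoS}.
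Subsection \ref{ss:oc} combines the classical method of Frobenius with Dwork's principle of transferring convergence from one disc to the generic disc (cf.\ \cite{DGS}).
Our contribution is the use of Amice's theorem to compute the whole complex, and the assembly of these elementary steps into a proof of the Main Theorem.

We also mention that Miyatani \cite{Mi2} extended (ii) to non-Liouville parameters, again through the Fourier transform, and that Kedlaya \cite{Ke} gave an account of Dwork's construction of Frobenius structures on hypergeometric equations.
The irreducibility statements of \cite{Mi1}, and the bijectivity of the canonical map from $\ast_!$ to $\ast_+$, are not part of the Main Theorem and are not discussed here.
\vspace{10pt}

Section 1 lists the facts that we quote and writes the convolution as a Koszul complex.
Section 2 computes this complex and proves (ii) (Theorem \ref{thm:conv}).
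Section 3 proves (i) and (iii) (Theorems \ref{thm:oc} and \ref{thm:trace}).

\subsection*{Conventions and Notations.}

The hypotheses of the Main Theorem are in force throughout.
Put $N=m+n$.
If $N=0$, both the $p$-adic and the $\ell$-adic objects are the delta object at $1$, which is the empty convolution, and there is nothing to prove.
We therefore assume $N\ge1$. We write $\theta=x\partial$ and
\begin{gather*}
P(s)=\prod_i(s-\alpha_i),\qquad Q(s)=\prod_j(s-\beta_j),\qquad c=(-1)^{m+np}\pi^{m-n},\\
L=\Hyp_\pi(\balpha;\bbeta)=P(\theta)-cxQ(\theta),\qquad \sH=\sH_\pi(\balpha;\bbeta).
\end{gather*}
The norm of $K$ satisfies $|p|=p^{-1}$, so $|\pi|=p^{-1/(p-1)}$.
We put $(s)_\nu=s(s+1)\cdots(s+\nu-1)$.
For $u\in\bZ^d$, let $\|u\|$ be the sum of the archimedean absolute values of its entries.
A family $(a_u)$ in a normed space \emph{decays exponentially} if $|a_u|\le C\eta^{\|u\|}$ for some $C>0$ and $\eta<1$.
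Spaces of series with such coefficients carry their usual inductive limit topology.

\section{Arithmetic $\sD$-modules.}

\subsection{Quoted facts.}

Let $\sP$ be a product of copies of $\hP$, and let $Z$ be an ample divisor of its special fiber, with complement $Y$.
Write $\sD^\dag$ for $\sD^\dag_{\sP,\bQ}(\pdag{Z})$, and $\sD=\sO_{\sP,\bQ}(\pdag{Z})\otimes_{\sO_{\sP}}\sD_{\sP}$ for its subring of operators of finite order.

\vspace{4pt}
\textbf{(A) Global sections} \cite[5.3.3 and p.~915]{Hu}.
Coherent $\sD^\dag$-modules have no higher cohomology, and $\Gamma(\sP,-)$ identifies them with coherent $\Gamma(\sP,\sD^\dag)$-modules.
For $(\sP,Z)=(\hP,\{0,\infty\})$, since $x^\nu\partial^\nu/\nu!=\binom\theta\nu$, the ring of global sections is
\[
B=\Big\{\sum_{l\in\bZ,\ \nu\in\bN}a_{l,\nu}\,x^l\binom{\theta}{\nu}\ \Big|\ (a_{l,\nu})\text{ decays exponentially}\Big\}.
\]
Thus $\sH$ corresponds to $B/BL$.

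\vspace{4pt}
\textbf{(B) Isocrystals} \cite[4.4]{Be96}.
If $E$ is an overconvergent isocrystal on $Y$, the action of $\sD$ on its specialization extends by continuity to $\sD^\dag$.
This gives a fully faithful functor $\spp$ to coherent $\sD^\dag$-modules, compatible with Frobenius pull-back and exterior products.
The canonical map $\spp E\to\sD^\dag\otimes_{\sD}\spp E$ is an isomorphism (\cite[3.1]{Be90}, \cite[4.3.12]{Be96}; see also \cite[\S4]{Ca}).

For $\sP=\hP$, let $Y_r$ be the complement of the open discs of radius $r<1$ around lifts of the points of $Z$.
A connection on a free module with basis $(e_i)$ is overconvergent if, for every $\eta<1$ and all $r$ sufficiently close to $1$, the coordinates of $\partial^\nu e_i/\nu!$ have supremum norm $o(\eta^{-\nu})$ on $Y_r$ \cite[\S4.3]{LeS}.

\vspace{4pt}
\textbf{(C) Operations} \cite{Be02}, \cite{CT}, \cite[\S1]{AC}.
Overholonomic complexes with Frobenius structure include overconvergent $F$-isocrystals, and admit the six operations, independently of the compactification.
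The dual is $\bD\sM=\mathbb{R}\mathcal{H}om_{\sD^\dag}(\sM,\sD^\dag)\otimes\omega_{\sP}^{-1}[\dim Y]$.
It commutes with $\boxtimes$, and $f_!=\bD f_+\bD$.
If $f$ is the projection of a product onto a factor, of relative dimension $d$, then $f_+\sM=\mathbb{R}f_*(\Omega_f^\bullet\otimes\sM)[d]$, the operators on the factor acting through $\sM$.

For $?\in\{+,!\}$, the convolution $\ast_?$ is the $?$-push-forward of the exterior product along the multiplication.
By the K\"unneth formula,
\[
\sM_1\ast_?\dots\ast_?\sM_N\cong\mu_?(\sM_1\boxtimes\dots\boxtimes\sM_N),
\]
where $\mu\colon\Gm^N\to\Gm$ is the product map.

\vspace{4pt}
\textbf{(D) Traces.}
For $y\in Y(k')$, let $\tr_{\sM}(y)$ be the alternating trace of the Frobenius of $k'$ on $i_y^+\sM$.
Base change \cite[1.3.10]{AC} and the trace formula \cite[A.3]{Abe18} give
\[
\tr_{f_!\sM}(a)=\sum_{y\in Y(k'),\ f(y)=a}\tr_{\sM}(y)
\]
for every $k'$-point $a$ of the target of $f$.
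For an overconvergent $F$-isocrystal $E$, the complex $i_y^+\spp E$ is $E_y[\dim Y]$ up to a Tate twist depending only on $\dim Y$ \cite[5.6]{Abe14}.
We absorb this twist into the Frobenius structure of $\spp E$, so that $\tr_{\spp E}(y)=(-1)^{\dim Y}\Tr(F\,|\,E_y)$.

\subsection{The convolution as a Koszul complex.}\label{ss:kos}

To treat the two kinds of parameters together, put
\[
(\gamma_i,\eps_i,\pi_i)=
\begin{cases}(\alpha_i,\ 1,\ \pi)&(1\le i\le m),\\ (\beta_{i-m},\ -1,\ (-1)^p\pi)&(m<i\le N).\end{cases}
\]
Let $E_i$ be the overconvergent $F$-isocrystal on $\Gm$ with basis $e$ and
\[
\theta e=(\gamma_i-\eps_i\pi_ix^{\eps_i})e,\qquad
F^*e\longmapsto x^{(q-1)\gamma_i}\exp\big(\pi_i(x^{\eps_i}-x^{q\eps_i})\big)e .
\]
It is the tensor product of a Kummer isocrystal and a pull-back of a Dwork isocrystal \cite{Be84}.
Evaluation at Teichm\"uller points gives
\begin{equation}\label{eq:rankone}
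\Tr(F\,|\,E_{i,\xi})=\psi(\xi)\chi_i(\xi)\quad(i\le m),\qquad
\Tr(F\,|\,E_{m+j,\xi})=\psi(-\xi^{-1})\rho_j(\xi).
\end{equation}
Up to a unit on the left, $\theta-\gamma_i+\eps_i\pi_ix^{\eps_i}$ is the operator defining the $i$-th factor $\sH_i$ in Main Theorem (ii).
Hence $\sH_i\cong\spp E_i$ by (B).

Let $R$ be the ring of series $\sum_{u\in\bZ^N}a_ut^u$ with exponentially decaying coefficients in $K$.
It carries the commuting operators
\begin{equation}\label{eq:D}
D_i=\gamma_i+\eps_i(t_i\partial_{t_i}-\pi_it_i)\qquad(1\le i\le N).
\end{equation}
For any vector space $M$ with commuting operators $D_1,\dots,D_N$, let $\Kos(M)$ be the Koszul complex of $D_2-D_1,\dots,D_N-D_1$, placed in degrees $1-N,\dots,0$.

\begin{proposition}\label{prop:kos}
The cohomology modules of $\sH_1\ast_+\dots\ast_+\sH_N$ correspond under \textup{(A)} to those of $\Kos(R)$.
Here $B$ acts continuously on $R$, with $x$ acting as $t^\eps=\prod_it_i^{\eps_i}$ and $\theta$ as $D_1$.
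\end{proposition}

\begin{proof}
Let $x_1,\dots,x_N$ be the coordinates of $\Gm^N$, and put $t_i=x_i^{\eps_i}$.
The global sections of $\sE=\spp(E_1\boxtimes\dots\boxtimes E_N)$ form the module $R$, on which $x_i\partial_{x_i}$ acts as $D_i$.
Now use the coordinates $x=x_1\cdots x_N,\ x_2,\dots,x_N$, and compactify each by $\hP$.
Then $\mu$ is the first projection, and the logarithmic derivations in these coordinates act as $D_1,\ D_2-D_1,\dots,D_N-D_1$.
So the global sections of $\Omega_\mu^\bullet\otimes\sE[N-1]$ form $\Kos(R)$.
By (A), neither $\sE$ nor the cohomology sheaves of $\mu_+\sE$ have higher cohomology, and the claim follows from (C).
\end{proof}

\section{$p$-adic hypergeometric $\sD$-modules.}

\subsection{Locally analytic functions.}

The following estimate is classical; a version of it also appears in \cite[3.1.5]{Mi1}.

\begin{lemma}\label{lem:poch}
Let $\delta\in\bZ_{(p)}$.
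There is a constant $C$ such that, for all $a\in\bZ$ and $\nu\in\bN$ with $(\delta+a)_\nu\ne0$, both $|(\delta+a)_\nu/\pi^\nu|$ and its reciprocal are at most $C(1+\|a\|+\nu)$.
\end{lemma}

\begin{proof}
Write $\delta=u/v$ with $v>0$ prime to $p$, and put $M=\|u\|+v(1+\|a\|+\nu)$.
The number of factors of $(\delta+a)_\nu$ divisible by $p^h$ is within $1$ of $\nu/p^h$, and is zero if $p^h>M$.
Summing over $h\ge1$ and using $\nu\le M$, we see that the valuation of $(\delta+a)_\nu$ is within $\log_pM+2$ of $\nu/(p-1)$.
\end{proof}

Let $\LA_h(\bZ_p^d)$ be the Banach space of functions $\bZ_p^d\to K$ that are given, on each coset $a+p^h\bZ_p^d$, by a power series in $(z-a)/p^h$ with coefficients tending to $0$.
The norm is the largest absolute value of these coefficients.
Affine automorphisms of $\bZ_p^d$ act on this space by isometries.

\begin{theorem}[Amice \cite{Am}; see {\cite[\S I.4]{Co}}]
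The functions $\prod_i\lfloor u_i/p^h\rfloor!\binom{z_i}{u_i}$, for $u\in\bN^d$, form an orthonormal basis of $\LA_h(\bZ_p^d)$.
\end{theorem}

The case of general $d$ follows from $d=1$ by completed tensor product.

Let $B_d$ be the space of series $\sum_{l\in\bZ}x^lf_l(z_1,\dots,z_d)$ such that $(f_l)$ decays exponentially in $\LA_h(\bZ_p^d)$ for some $h$.
The valuation of $\lfloor\nu/p^h\rfloor!$ is $\nu/(p^h(p-1))+O(\log\nu)$, and its slope is positive and tends to $0$ as $h\to\infty$.
Amice's theorem therefore gives
\begin{equation}\label{eq:amice}
B_d=\Big\{\sum_{l\in\bZ,\ u\in\bN^d}a_{l,u}\,x^l\prod_i\binom{z_i}{u_i}\ \Big|\ (a_{l,u})\text{ decays exponentially}\Big\},
\end{equation}
compatibly with the topologies.
In particular $B=B_1$, with $\theta=z_1$ and the commutation rule $f(\theta)x=xf(\theta+1)$.

\begin{lemma}\label{lem:inj}
Right multiplication by $L$ is injective on $B$.
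\end{lemma}

\begin{proof}
If $(\sum_lx^lf_l(\theta))L=0$, then $f_{l+1}(z)P(z)=cf_l(z+1)Q(z)$ for all $l$.
Take $z\in\bZ_{(p)}$ not congruent modulo $\bZ$ to any parameter.
Iteration gives
\[
f_{l+\nu}(z-\nu)=f_l(z)\cdot c^\nu\,\frac{\prod_j(z-\nu-\beta_j)_\nu}{\prod_i(z-\nu-\alpha_i)_\nu}.
\]
The left side decays exponentially in $\nu$.
By Lemma \ref{lem:poch}, the inverse of the factor multiplying $f_l(z)$ is $O(\nu^N)$.
Hence $f_l(z)=0$.
Such $z$ are dense in $\bZ_p$, so $f_l=0$.
\end{proof}

\subsection{The Mellin transform.}

Let $x$ be a variable independent of $t$, and let $W$ be the ring of series $\sum_{l\in\bZ,\,u\in\bN^N}a_{l,u}x^lt^u$ with exponentially decaying coefficients.
For any $\gamma\in\bZ_p^N$, let $W_\gamma$ be $W$ equipped with the operators
\[
D_i=x\partial_x+\gamma_i+\eps_i(t_i\partial_{t_i}-\pi_it_i).
\]

\begin{proposition}\label{prop:mellin}
The formula
\[
\Mel_\gamma(x^lt^u)=x^l\prod_{i=1}^N\pi_i^{-u_i}\big(\eps_i(\gamma_i-\theta)\big)_{u_i}
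\]
defines a continuous map $W\to B$, which induces a quasi-isomorphism from $\Kos(W_\gamma)$ to $B$ placed in degree $0$.
\end{proposition}

\begin{proof}
First replace $\theta$ by a separate variable $z_i$ in the $i$-th factor.
That factor becomes
\[
(-1)^{u_i}\frac{u_i!}{\pi_i^{u_i}}\binom{\eps_i(z_i-\gamma_i)}{u_i}.
\]
By Lemma \ref{lem:poch}, the scalar in front and its inverse grow at most polynomially.
By \eqref{eq:amice}, we thus obtain a topological isomorphism $W\cong B_N$.
Since $(s)_{\nu+1}=(s+\nu)(s)_\nu$, it transforms $D_i$ into the map $x^lf\mapsto x^l(z_i+l)f$.
So $D_i-D_1$ becomes multiplication by $w_i=z_i-z_1$.

Use $z_1,w_2,\dots,w_N$ as coordinates on $\bZ_p^N$.
A function in $\LA_h$ that vanishes on a coordinate hyperplane is uniquely divisible by that coordinate, and the division multiplies its norm by at most $p^h$.
Hence, for $d\ge2$, multiplication by the last coordinate is injective on $B_d$, with cokernel $B_{d-1}$.
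Thus $w_N,\dots,w_2$ is a regular sequence on $B_N$, and the quotient is $B$, by the substitution $z_1=\dots=z_N=\theta$.
\end{proof}

We return to $\gamma=(\balpha,\bbeta)$.
For $U\subset\bZ^N$, let $R_U\subset R$ consist of the series supported on $U$.
It is stable under the operators \eqref{eq:D} when $U+\bN^N\subset U$.
Put
\[
S=\{u\in\bZ^N\mid u_i+u_j\ge0\text{ whenever }i\le m<j\}.
\]

\begin{proposition}\label{prop:S}
The complex $\Kos(R_S)$ has cohomology only in degree $0$, and $b\mapsto b\cdot1$ induces a bijection $B/BL\to H^0\Kos(R_S)$.
\end{proposition}

\begin{proof}
Put $\tau=t_1\cdots t_m$, $\sigma=t_{m+1}\cdots t_N$ and $\gamma'=(\alpha_1+1,\dots,\alpha_m+1,\bbeta)$.
Both maps in the sequence
\begin{equation}\label{eq:ses}
0\longrightarrow W_{\gamma'}\xrightarrow{\ \tau-x\sigma\ }W_\gamma\xrightarrow{\ x\mapsto t^\eps\ }R_S\longrightarrow0
\end{equation}
commute with the $D_i$. We check that it is exact.

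The first map is injective since $W$ is a domain.
The monomials of $W$ lying over $t^v$ are $y_{v,l}=x^lt^{v-l\eps}$, where $l$ runs over the interval
\[
I_v=\{l\in\bZ\mid l\le v_i\text{ for }i\le m,\ \ l\ge-v_j\text{ for }j>m\}.
\]
This interval is non-empty exactly when $v\in S$, and it then contains an $l$ with $\|l\|\le\|v\|$.
So the second map is surjective.
Multiplication by $\tau-x\sigma$ sends the monomials bijectively to the differences $y_{v,l}-y_{v,l+1}$ with $l,l+1\in I_v$.
If $\sum a_{v,l}y_{v,l}$ maps to zero, it equals $\sum b_{v,l}(y_{v,l}-y_{v,l+1})$, where
\[
b_{v,l}=\sum_{l'\le l}a_{v,l'}=-\sum_{l'>l}a_{v,l'}.
\]
The first expression for $l<0$ and the second for $l\ge0$ show that $(b_{v,l})$ decays exponentially.
This proves exactness.

Next, the identities $(s)_{\nu+1}=s(s+1)_\nu$ and $\theta x=x(\theta+1)$ give
\[
\Mel_\gamma(\tau f)=\Mel_{\gamma'}(f)\,\frac{P(\theta)}{(-\pi)^m},\qquad
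\Mel_\gamma(x\sigma f)=\Mel_{\gamma'}(f)\,\frac{xQ(\theta)}{((-1)^p\pi)^n}
\]
for monomials $f$, and hence for all $f\in W$.
By Proposition \ref{prop:mellin}, the first map of \eqref{eq:ses} therefore induces on Koszul cohomology the map $B\to B$, $b\mapsto(-\pi)^{-m}bL$.
This map is injective by Lemma \ref{lem:inj}.
The long exact sequence shows that the only cohomology of $\Kos(R_S)$ is $B/BL$, in degree $0$.

To identify the bijection, write $b\in B$ as $\Mel_\gamma(\sum a_{l,\nu}x^lt_1^\nu)$, which is possible by the one-variable case of Proposition \ref{prop:mellin}.
The class of $b$ corresponds to that of $\sum a_{l,\nu}t^{l\eps}t_1^\nu$.
This series is $b\cdot1$, because $(\eps_1(\gamma_1-D_1))_\nu\cdot1=(\pi_1t_1)^\nu$ in $R$.
\end{proof}

\subsection{The convolution theorem.}

\begin{proposition}\label{prop:cone}
The inclusion $\Kos(R_S)\subset\Kos(R)$ is a quasi-isomorphism.
\end{proposition}

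\begin{proof}
Impose the inequalities defining $S$ one at a time.
It suffices to show that $\Kos(R_U/R_{U'})$ is acyclic when $U+\bN^N\subset U$ and $U'=\{u\in U\mid u_i+u_j\ge0\}$, with $i\le m<j$.
The operator $D_i-D_j=(D_i-D_1)-(D_j-D_1)$ is null-homotopic on this complex.
So it suffices to show that it is bijective on $R_U/R_{U'}$.

We have
\[
D_i-D_j=\delta+t_i\partial_{t_i}+t_j\partial_{t_j}-\varphi,\qquad
\delta=\gamma_i-\gamma_j\notin\bZ,\quad\varphi=\pi_it_i+\pi_jt_j.
\]
For $u\in U$ with $d=u_i+u_j<0$, put
\[
G(t^u)=\sum_{\nu=0}^{-d-1}\frac{\varphi^\nu\,t^u}{(\delta+d)_{\nu+1}}.
\]
By Lemma \ref{lem:poch} the coefficients of $G(t^u)$ are $O(\|u\|)$, and the monomials $t^v$ occurring in it satisfy $\|v\|\le2\|u\|$.
Hence $G$ preserves exponential decay and defines a continuous operator on $R_U/R_{U'}$.
On each monomial, both composites of $G$ and $D_i-D_j$ telescope to the identity modulo $R_{U'}$.
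\end{proof}

\begin{theorem}\label{thm:conv}
We have $\sH\cong\sH_1\ast_+\dots\ast_+\sH_N$ and $\sH\cong\sH_1\ast_!\dots\ast_!\sH_N$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:S} and \ref{prop:cone}, $\Kos(R)$ has cohomology only in degree $0$, and the $B$-linear map $b\mapsto b\cdot1$ identifies this cohomology with $B/BL$.
Proposition \ref{prop:kos} gives the first isomorphism.
The only properties of $\pi$ used for it are its absolute value and the overconvergence of $\exp(\pi(z-z^q))$.
So it also holds with $-\pi$ in place of $\pi$, even for $p=2$.

Transposition with respect to $dx/x$ is the anti-automorphism of $B$ given by $x\mapsto x$ and $\theta\mapsto-\theta$.
It sends $L$ to
\[
P(-\theta)-cxQ(-\theta-1)=(-1)^m\Hyp_{-\pi}(-\balpha;-\bbeta-1).
\]
By Lemma \ref{lem:inj}, $B\xrightarrow{\,\cdot L\,}B$ is a free resolution of $\sH$, and likewise for the transposed operator.
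Hence
\[
\bD\sH_\pi(\balpha;\bbeta)\cong\sH_{-\pi}(-\balpha;-\bbeta-1).
\]
This formula also applies to each $\sH_i$.
The first isomorphism, for the data $(-\pi,-\balpha,-\bbeta-1)$, therefore reads $\bD\sH\cong\bD\sH_1\ast_+\dots\ast_+\bD\sH_N$.
Applying $\bD$ gives the second.
\end{proof}

\section{Hypergeometric Isocrystals.}

Put $T=\bP^1_k\setminus X$.
The restriction of $\sH$ to $X$ is
\[
\sH|_X=\sD^\dag_{\hP,\bQ}(\pdag{T})\big/\sD^\dag_{\hP,\bQ}(\pdag{T})L.
\]

\subsection{Overconvergence.}\label{ss:oc}

\begin{theorem}\label{thm:oc}
There is an overconvergent isocrystal $E$ on $X$ of rank $\max\{m,n\}$ such that $\sH|_X\cong\spp E$.
\end{theorem}

The substitution $x\mapsto x^{-1}$, $\theta\mapsto-\theta$ takes $L$ to $(-1)^{n+1}cx^{-1}\Hyp_{(-1)^p\pi}(-\bbeta;-\balpha)$, so we may assume $m\ge n$.
The isocrystal $E_i$ depends only on $\gamma_i$ modulo $\bZ$, so by Theorem \ref{thm:conv} we may also assume $0\le\alpha_i<1$ for all $i$.

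To handle repeated exponents without logarithms, we write the hypergeometric series with coefficients in the $m$-dimensional algebra $\Lambda=K[s]/(P(s))$.
Fix a norm on $\Lambda$.

\begin{lemma}\label{lem:series}
The elements
\[
a_l=c^l\,\frac{\prod_j(s-\beta_j)_l}{\prod_i(s+1-\alpha_i)_l}\in\Lambda\qquad(l\in\bN)
\]
are well defined and grow at most polynomially in $l$.
Moreover $\binom{s+l}{\nu}=O(\nu^m)$ in $\Lambda$ for $\nu\ge1$, uniformly in $l\in\bN$.
\end{lemma}

\begin{proof}
We may work in a local factor of $\Lambda$, where $s=\alpha+\omega$ with $P(\alpha)=0$ and $\omega^m=0$.
There $a_l$ is, up to sign, a product of terms $((\delta+\omega)_l/\pi^l)^{\pm1}$.
Each $\delta\in\bZ_{(p)}$ is either $\alpha-\beta_j\notin\bZ$ or $\alpha+1-\alpha_i>0$.
We have
\[
(\delta+\omega)_l=(\delta)_l\prod_{h=0}^{l-1}\Big(1+\frac{\omega}{\delta+h}\Big),\qquad|\delta+h|^{-1}=O(l).
\]
Since $\omega^m=0$, the product over $h$ and its inverse are $O(l^m)$.
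Lemma \ref{lem:poch} now gives the first assertion.

In the same way, $\binom\omega\nu=\pm\frac\omega\nu\prod_{h=1}^{\nu-1}(1-\frac\omega h)$ is $O(\nu^m)$.
The second assertion follows from $\binom{s+l}\nu=\sum_h\binom{\alpha+l}{\nu-h}\binom\omega h$, because $\binom{\alpha+l}{\nu-h}\in\bZ_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oc}]
The coefficient of $\theta^m$ in $L$ is $\lambda=1$ if $m>n$, and $\lambda=1-cx$ if $m=n$.
In the latter case $c=\pm1$ and $c\equiv1\pmod p$.
Put $A=K[x,\lambda^{-1}]$.
The module $E=A[\theta]/A[\theta]L$ is free over $A$ on $e_i=\theta^i$, $0\le i<m$.
Let $G_\nu$ be the matrix whose $i$-th row lists the coordinates of $\binom\theta\nu e_i$.
The coefficients of $L$ have degree at most $1$ in $x$.
By induction on $\nu$, the entries of $\lambda^\nu G_\nu$ are therefore polynomials of degree at most $\nu$.

Let $\theta$ act on $\Lambda[[x]]$ as $x\partial+s$, and put $y=\sum_la_lx^l$.
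Since $P(s)=0$ and $P(s+l)a_l=cQ(s+l-1)a_{l-1}$, we have $Ly=0$.
Let $\Phi_\nu$ be the matrix over $K[[x]]$ whose $i$-th row lists the coordinates of
\[
\binom\theta\nu\theta^iy=\sum_l\binom{s+l}\nu(s+l)^ia_lx^l
\]
in the basis $1,s,\dots,s^{m-1}$.
Then $G_\nu\Phi_0=\Phi_\nu$, and $\Phi_0$ is the identity matrix at $x=0$.

For $0<r<1$, let $|\cdot|_r$ be the $r$-Gauss norm on series convergent in the open unit disc; it is multiplicative.
Lemma \ref{lem:series} shows that the entries of $\Phi_\nu$ are such series, and that $|\Phi_\nu|_r=O(\nu^m)$ for fixed $r$.
From $\det(\Phi_0)G_\nu=\Phi_\nu\adj(\Phi_0)$, $\det\Phi_0\ne0$ and $|\lambda|_r=1$, we get
\[
|\lambda^\nu G_\nu|_r=O(\nu^m).
\]
A polynomial $g$ of degree at most $\nu$ is bounded by $r^{-2\nu}|g|_r$ on the disc $|x|\le r^{-1}$.
Hence, on the affinoid
\[
X_r=\{r\le|x|\le r^{-1},\ |\lambda|\ge r\},
\]
the matrix $x^{-\nu}G_\nu$ of coordinates of the $\partial^\nu e_i/\nu!$ has norm $O(\nu^mr^{-4\nu})$.
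This is $o(\eta^{-\nu})$ as soon as $r^4>\eta$.
So $E$ defines an overconvergent isocrystal on $X$.
In the notation of (B), its specialization is $\sD/\sD L$, and thus $\spp E\cong\sD^\dag/\sD^\dag L=\sH|_X$.
\end{proof}

\subsection{Frobenius structure and traces.}

We drop the normalizations made in the previous subsection.
The next theorem completes the proof of the Main Theorem.

\begin{theorem}\label{thm:trace}
The isocrystal $E$ has a Frobenius structure whose trace at $a\in X(k')$ is \eqref{eq:sum}, for every finite extension $k'$ of $k$.
\end{theorem}

\begin{proof}
Give $\sH$ the Frobenius structure coming from the isomorphism
\[
\sH\cong\mu_!\spp(E_1\boxtimes\dots\boxtimes E_N)
\]
of Theorem \ref{thm:conv}.
By Theorem \ref{thm:oc} and the full faithfulness of $\spp$, its restriction to $X$ comes from a Frobenius structure on $E$.
Now (D) gives
\[
-\Tr(F\,|\,E_a)=\tr_{\sH}(a)=(-1)^N\sum_{\substack{x_1,\dots,x_N\in k'^{\times}\\ x_1\cdots x_N=a}}\ \prod_{i=1}^N\Tr(F\,|\,E_{i,x_i}).
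\]
Substituting \eqref{eq:rankone} and putting $y_j=x_{m+j}^{-1}$, we obtain \eqref{eq:sum}.
\end{proof}

\end{document}
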